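\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\lm}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\w}{\omega}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\oy}{\mathcal{O}_{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
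\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\rk}{rank}

\title{Moduli of Bundles of Arbitrary Rank on Exotic del Pezzo Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chan and Kulkarni found a genus two curve $C$ as a moduli space of line bundles on a maximal quaternion order on $\PP^2$ ramified on a smooth quartic. We determine the Chern classes of semistable modules of every rank over this order. Our main result is that each moduli space of positive dimension is irreducible, and is either a symmetric power of $C$ or a moduli space of twisted coherent systems on $C$. In the second case it is birational to the product of a projective space and a moduli space of degree zero bundles on $C$.
\end{abstract}
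\maketitle

We work over an algebraically closed field $k$ of characteristic zero. All modules are coherent left modules.

\section{Introduction}

Moduli spaces of sheaves on the projective plane are well understood. Dr\'ezet and Le Potier \cite{DL} decided when they are non-empty, proved that they are irreducible and described them by linear algebra. Semistable modules over an order also have moduli spaces (see \cite{Simp},\cite{HoSt},\cite{Yo}), and one would like an equally complete picture for the orders which are non-commutative analogues of del Pezzo surfaces.

The purpose of this paper is to give such a picture for the maximal quaternion order $A$ on $\PP^2$, ramified on a smooth quartic, which was constructed in \cite{C}. Chan and Kulkarni \cite{CK} found the Chern classes of $A$-line bundles, and showed that for minimal $c_2$ their moduli space is a point or a genus two curve $C$. Since then, Lerner \cite{Ler} has found a similar curve for an order ramified on two conics, and Hoffmann and Reede \cite{HR} have shown that line bundles are dense in the rank one moduli spaces of terminal del Pezzo orders on $\PP^2$. Shen \cite{Shen} proved that the derived category of $A$ is generated by that of $C$ and one line bundle (compare \cite{BB} for conic bundles). Starting from the theorems of Chan--Kulkarni and Shen, we treat all ranks and all Chern classes.

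To state the results, write $A=\oy\oplus L_{\s}$, where $Y$ is the double plane branched on the quartic, and let $H$ be the pullback to $Y$ of a line. An $A$-module of rank $r>0$ is a sheaf of rank $2r$ on $Y$ with $c_1=rL+nH$, and after a twist we may assume $-2r<n\leq 0$. Put
$$ l=c_2-n(n+1)+r(r-2). $$
We show that, apart from the free module $A^r$, semistable modules exist if and only if $l\geq 0$ (theorem~\ref{tchern}). When $l=0$ the moduli space is $\Sym^r C$ if $n=-r$, and otherwise it is the moduli space $\cM_C(|r+n|,r)$ of semistable bundles on $C$ of rank $|r+n|$ and degree $r$ (corollary~\ref{cminimal}). Thus every moduli space of bundles on $C$ is a moduli space of $A$-modules. When $l>0$ the moduli space parametrises semistable pairs $(V,U)$, where $V$ is a bundle on $C$ of rank $|r+n|+l$ and degree $r+l$, and $U\subset H^0(V\otimes W)$ has dimension $l$ (theorem~\ref{tsystems}). Here $W$ is a fixed rank two bundle. Except for the symmetric powers, each of these spaces is a normal irreducible variety of dimension $(r+n)^2+2rl+1$ whose general point is a slope-stable vector bundle, and it is birational to the product of a projective space with $\cM_C(h,0)$, where $h=\gcd(r,n,l)$ (theorem~\ref{tmain}).

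Section~\ref{sreview} collects the facts about $A$ that we need, and section~\ref{scurve} sets up the dictionary between $A$-modules and sheaves on $C$. The moduli spaces are identified in section~\ref{ssystems}, and the possible Chern classes are found in section~\ref{schern}. The last two sections concern irreducibility and birational type. Several of the methods come from the commutative theory, and we give their sources as we use them.

\section{Review of the Order and its Modules}\label{sreview}

We use the construction in \cite[section~4]{CK}. Let $\pi:Y\lm\PP^2$ be the double cover branched on a smooth quartic, $\s$ the covering involution and $R\subset Y$ the ramification curve. Then $H\sim -K_Y$, $H^2=2$ and $R\sim 2H$. Let $L=\oy(E-E')$ for disjoint exceptional curves $E,E'$, so that $L^2=-2$ and $L.H=0$. An isomorphism $\phi:L\otimes\s^*L\lm\oy$ makes $A=\oy\oplus L_{\s}$ a maximal order on $\PP^2$ in a quaternion division ring.

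An $A$-module is a sheaf $M$ on $Y$ with an isomorphism $m:L\otimes\s^*M\lm M$ whose square is given by $\phi$. Unadorned $\Hom$ and $\Ext$ groups between modules are taken over $A$, so $H^i(M)=\Ext^i(A,M)$. We write $M(t)$ for the twist by $\calo_{\PP^2}(t)$, and $\tau M$ for the module obtained on replacing $m$ by $-m$. Thus $\tau$ is induced by the automorphism of $A$ which is $-1$ on $L_{\s}$, and $\tau A\simeq A$. The maps $m$ define an involution of $\Ext^i_Y(M,N)$ with eigenspace decomposition
\begin{equation}\label{esplit}
\Ext^i_Y(M,N)=\Ext^i(M,N)\oplus\Ext^i(\tau M,N).
\end{equation}
This also holds locally on $\PP^2$. Hence $A$ has global dimension two, and a module is locally projective, or a {\em vector bundle}, exactly when it is locally free on $Y$.

The next lemma refines \cite[proposition~4.1]{CK} by keeping track of the bimodule structure on $\w_A=\mathcal{H}om_{\PP^2}(A,\w_{\PP^2})$.

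\begin{lemma}\label{lserre}
There are natural isomorphisms $\Ext^i(M,N)\simeq\Ext^{2-i}(N,\tau M(-1))^*$ for $M,N\in D^b(A)$.
\end{lemma}
\textbf{Proof.}
The Serre functor is $\w_A\otimes_A-[2]$. Let $\lambda:A\lm\calo(-2)$ be the projection onto the anti-invariant summand of $\pi_*\oy=\calo\oplus\calo(-2)$. The pairing $\lambda(ab)$ is perfect on $\pi_*\oy$, and hence on $A$ as $\phi$ is an isomorphism. For sections $a,b$ of $L_{\s}$ we have $ba=\s(ab)$, so $\lambda(ba)=-\lambda(ab)$. It follows that $\lambda(ab)=\lambda(b\tau(a))$ for all sections of $A$. Thus $\w_A$ is $A(-1)$ with the right action twisted by $\tau$.
\qed\vspace{2mm}

A module $M$ of rank $r$ over $A$ has rank $2r$ on $Y$. Since $L\otimes\s^*M\simeq M$, the class $c_1(M)-rL$ is $\s$-invariant. By the proof of \cite[proposition~5.1]{CK} it equals $nH$ for an integer $n$. We define the {\em class} of $M$ to be
$$ v(M)=(r,n,x)\in\Z^3,\qquad x=\chi(M). $$
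It is additive on exact sequences, and Riemann--Roch gives
\begin{equation}\label{eRR}
\begin{split}
x&=r(2-r)+n(n+1)-c_2(M),\\
v(M(t))&=(r,\ n+2rt,\ x+2nt+2rt(t+1)).
\end{split}
\end{equation}
The sheaf $L$ has no cohomology, since $h^0=h^2=\chi=0$. Hence $R\Gamma(A)=k$ and $v(A)=(1,0,1)$. Kodaira vanishing gives $H^1(A(1))=0$, because $H$ and $L+H\sim E+\s E'$ are nef.

A torsion module has $n\geq 0$, with equality only if it has finite length. Consequently, an injection of a vector bundle into a torsion-free module with the same $r$ and $n$ is an isomorphism. The modules of class $(0,0,1)$ are the skyscrapers $k(y)$ with $y\in R$, each of which has two module structures.

The {\em slope} of a module of positive rank is $\mu=n/2r$, so that $\mu(M(1))=\mu(M)+1$. For torsion-free modules, {\em $\mu$-(semi)stability} and (Gieseker) {\em (semi)stability} are defined as usual, using $A$-submodules. By (\ref{eRR}), the latter compares the pairs $(\mu,x/r)$ lexicographically. Torsion-free modules of rank one are $\mu$-stable. For $\mu$-semistable $M,N$, lemma~\ref{lserre} gives
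\begin{equation}\label{evanish}
\Ext^2(M,N)=0\quad\text{if }\ \mu(N)>\mu(M)-1.
\end{equation}

We recall the general theory of moduli. A $\mu$-semistable module is $H$-semistable on $Y$, since a maximal destabilising subsheaf would be preserved by $m$. The $\mu$-semistable modules of class $v$ therefore form an algebraic stack $\fM(v)$ of finite type, which is smooth by (\ref{evanish}). The open substack of semistable modules has the form $[Q/GL_N]$ with $Q$ smooth. The good quotient $\cM(v)=Q/\!\!/GL_N$ exists and is the coarse moduli scheme of S-equivalence classes (\cite[theorem~4.7]{Simp}, see also \cite[section~1.4]{Yo}). It is projective, as Langton's proof of properness \cite[theorem~2.B.1]{HL} applies unchanged to $A$-modules. It is normal because $Q$ is smooth. Over the stable locus, $Q\lm\cM(v)$ is a principal $PGL_N$-bundle.

We call $v=(r,n,x)$ {\em normalised} if $r>0$ and $-2r<n\leq 0$, that is, $-1<\mu\leq 0$. Every class of positive rank has a unique normalised twist.

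\begin{prop}\label{pbound}
Let $M$ be $\mu$-semistable of normalised class $(r,n,x)$. Then $H^2(M)=0$.
\begin{enumerate}
\item If $n<0$ then $H^0(M)=0$ and $x\leq 0$.
\item If $n=0$ then $x\leq r$. If moreover $M$ is semistable and $x>0$, then $M\simeq A^r$.
\end{enumerate}
\end{prop}
\textbf{Proof.}
The vanishing of $H^2$ is (\ref{evanish}), and (1) follows on comparing slopes with $A$. Let $n=0$ and filter $M$ with $\mu$-stable factors of slope zero. A factor with a non-zero section contains $A$, so it has rank one and equals $A$. Hence $x\leq h^0(M)\leq r$, and $x=r$ forces all the factors to be $A$. If $M$ is semistable and $x>0$, then $A\subset M$, so $x\geq r$. As $H^1(A)=0$, we get $M\simeq A^r$.
\qed

\section{Modules and the Genus Two Curve}\label{scurve}

Chan and Kulkarni \cite[theorem~6.11]{CK} prove that the torsion-free rank one modules with $c_1=L+H$, $c_2=1$ are all line bundles, and that their moduli scheme is a smooth projective curve $C$ of genus two. Twisting, we view $C$ as $\cM(1,-1,0)$. By Tsen's theorem there is a universal family $\cP$ on $\PP^2\times C$. Its members $P_c$, $c\in C$, are permuted by $\tau$. By proposition~\ref{pbound} they lie in
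$$ \cK=\{X\in D^b(A)\mid R\Gamma(X)=0\}. $$

\begin{lemma}\label{leuler}
For each $c\in C$ there are a point $c'\in C$ and an exact sequence
$$ 0\lm P_{c'}\lm A^2\lm P_c(1)\lm 0. $$
In particular, $R\Gamma(P_c(1))=k^2$.
\end{lemma}
\textbf{Proof.}
The module $P_c(1)$ has class $(1,1,2)$ and no $H^2$, so it has two independent sections. The image of the resulting map from $A^2$ contains a copy of $A$ properly, so it has $n=1$. The cokernel therefore has finite length, say $x$, and the kernel has class $(1,-1,x)$. Proposition~\ref{pbound} gives $x=0$.
\qed\vspace{2mm}

Let $\Phi:D^b(C)\lm D^b(A)$ be the integral functor with kernel $\cP$, so that $\Phi(\calo_c)=P_c$. It has a right adjoint $\Phi^!$ by Grothendieck duality, and then a left adjoint $\Phi^*$ by Serre duality. The next theorem is due to Shen \cite{Shen}. We include a short proof of the form we need, using ideas from \cite{Br}.

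\begin{thm}\label{tshen}
The functor $\Phi$ is an equivalence from $D^b(C)$ onto $\cK$.
\end{thm}
\textbf{Proof.}
The image lies in $\cK$ by base change. All the groups $\Ext^2(P_c,P_{c'})$ vanish, and the Kodaira--Spencer map $\Ext^1(\calo_c,\calo_c)\lm\Ext^1(P_c,P_c)$ is bijective. Hence $\chi(P_c,P_{c'})=\chi(P_c,P_c)=0$, and so $\RHom(P_c,P_{c'})=0$ for $c\neq c'$. Thus $\Phi$ is fully faithful on the spanning class $\{\calo_c\}$, and therefore fully faithful \cite[theorem~2.3]{Br}.

Suppose that $X'\in\cK$ and $\Phi^!X'=0$. Lemma~\ref{leuler} gives $\RHom(P_c(1),X')=0$ for all $c$. By Serre duality $\RHom(X',\tau P_c)=0$ for all $c$, so $\Phi^*X'=0$. It follows that for every $X\in\cK$ the adjunction triangle $\Phi\Phi^!X\lm X\lm X'$ splits.

Let $S$ be an irreducible module, necessarily of finite length, and let $I\in\cK$ be the kernel of the surjection $H^0(S)\otimes A\lm S$. As $\Hom(S,A)=\Ext^1(S,A)=0$, we have $\End I=\Ext^1(S,I)=\End S=k$. Also $\Ext^1(I,P_c)=\Ext^2(S,P_c)$, which by (\ref{esplit}) is non-zero for some $c$. So $I$ is indecomposable with $\Phi^*I\neq 0$, and it must lie in the image of $\Phi$. Any $X'$ as above now satisfies $\RHom(S,X')=0$ for all $S$, and dually $\RHom(X',S)=0$ for all $S$. A non-zero top cohomology module of $X'$ would have an irreducible quotient, so $X'=0$.
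\qed

\begin{prop}\label{peuler}
The kernel of $v:K_0(A)\lm\Z^3$ is generated by the differences $[P_c]-[P_{c'}]$. For modules of classes $v=(r,n,x)$ and $v'=(r',n',x')$, the Euler form $\sum(-1)^i\dim\Ext^i$ is
$$ \langle v,v'\rangle=rx'+r'x-rr'-2nr'-nn'. $$
In particular, every component of $\fM(v)$ has dimension
$$ q(v):=-\langle v,v\rangle=(r+n)^2-2rx. $$
\end{prop}
\textbf{Proof.}
As $R\Gamma(A)=k$, the theorem gives $K_0(A)=\Z[A]\oplus K_0(C)$. The quotient by the differences $[P_c]-[P_{c'}]$ is free of rank three. It maps onto $\Z^3$, hence isomorphically, because $(1,0,1),(1,-1,0),(0,0,1)$ are classes of modules. The Euler form is constant in families, so it factors through $v$. Since $\tau$ preserves classes, (\ref{esplit}) shows that it is half the Euler form on $Y$. Riemann--Roch now gives the formula.
\qed\vspace{2mm}

Let $F\in D^b(C)$ have rank $\rho$ and degree $d$, and write $v(\Phi F)=(r,n,0)$. Then $r+n=\langle v(P_c),v(\Phi F)\rangle=\chi(\calo_c,F)=-\rho$. Twisting $\cP$ by a line bundle on $C$, we may arrange that $\Phi(\calo_C)$ has rank zero. Then
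\begin{equation}\label{eclass}
v(\Phi F)=(d,\,-d-\rho,\,0).
\end{equation}
Let $W$ be the direct image of $\cP(1)$ on $C$. By lemma~\ref{leuler} it is a rank two bundle, and
\begin{equation}\label{eW}
R\Gamma((\Phi F)(1))=R\Gamma(C,F\otimes W).
\end{equation}
Taking $F=\calo_C$ gives $\chi(W)=-2$, so $\deg W=0$. After a further twist of degree zero we may assume that $\det W$ is trivial, and we identify $W$ with $W^*$.

\begin{lemma}\label{lW}
We have $\Phi^*(A(-1))\simeq W$ and $\Phi^!A\simeq W[1]$.
\end{lemma}
\textbf{Proof.}
The first isomorphism restates (\ref{eW}). Serre duality gives $R\Gamma(A(-1))=k[-2]$ and $\Phi^!(A(-1))=0$. Projecting $A(-1)$ to $\cK$ thus yields a triangle $A[-2]\lm A(-1)\lm\Phi W$, to which we apply $\Phi^!$.
\qed\vspace{2mm}

By a {\em triple} $(F,U,u)$ we mean an object $F\in D^b(C)$, a finite dimensional vector space $U$ and a linear map $u:U\lm H^0(F\otimes W)$. Writing $F^{\vee}$ for the derived dual, the lemma gives
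$$ H^0(F\otimes W)=\Hom(A(-1),\Phi F)=\Hom(\Phi(F^{\vee})[1],A). $$
The left orthogonal of $\cK$ is generated by $A$, so by Serre duality its right orthogonal is generated by $A(-1)$. Hence any $X\in D^b(A)$ with $R\Gamma(X)$ concentrated in degree one lies in two functorial triangles
\begin{align}
&U\otimes A(-1)\lm\Phi F\lm X, && F=\Phi^!X,\quad U=H^1(X),\label{eplus}\\
&X\lm\Phi(F^{\vee})[1]\lm U^*\otimes A, && F=(\Phi^*X)^{\vee}[1],\quad U=H^1(X)^*.\label{eminus}
\end{align}
They define triples $\Psi_+(X)$ and $\Psi_-(X)$. The derived fibre of $F$ at $c$ is
\begin{equation}\label{efibre}
\RHom(P_c,X)[1]\ \text{ for }\Psi_+,\qquad \big(\RHom(\tau P_c(1),X)[1]\big)^*\ \text{ for }\Psi_-.
\end{equation}
Call a triple {\em regular} if $H^i(F\otimes W)=0$ for all $i<0$.

\begin{lemma}\label{ltriples}
The functor $\Psi_+$ (resp.\ $\Psi_-$) is an equivalence (resp.\ anti-equivalence) from the category of those $X$ whose triple is regular to the category of regular triples. The same holds for families over an affine base, compatibly with base change.
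\end{lemma}
\textbf{Proof.}
Given a triple, define $X$ by (\ref{eplus}) or (\ref{eminus}). By uniqueness of semiorthogonal decompositions, $X$ gives back the triple. A morphism of triples extends to a morphism of triangles, so the functors are full. A map $X\lm X'$ killed by $\Psi_+$ factors through a map $U\otimes A(-1)[1]\lm\Phi F'$, and one killed by $\Psi_-$ factors through a map $\Phi(F^{\vee})[1]\lm U'^*\otimes A[-1]$. These vanish because $H^{-1}(F'\otimes W)$ and $H^{-1}(F\otimes W)$ do.

In a family, $X$ and $F$ are perfect complexes and $U$ is a vector bundle on the base. All the functors and adjunction maps used are given by kernels, so they commute with base change, and the isomorphisms behind (\ref{eplus}) and (\ref{eminus}) can be checked on fibres. Regularity of the fibres gives the required vanishing of $H^{-1}$ over an affine base, so the same proof applies.
\qed

\section{Moduli Spaces as Spaces of Coherent Systems}\label{ssystems}

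Our aim in this section is to describe $\cM(v)$ in terms of $C$. The model is the description of sheaves on $\PP^2$ by Kronecker complexes \cite{DL},\cite{Dr}, in the version using $t$-structures due to Ohkawa \cite{Oh} and Maiorana \cite{Mai}.

Fix a normalised class $v=(r,n,x)$ with $x\leq 0$ and $q(v)>0$. The last condition only excludes $(r,-r,0)$. Put
$$ l=-x,\qquad a=|r+n|,\qquad \rho=a+l,\qquad d=r+l, $$
and let $\eps$ be the sign $+$ if $n\leq -r$, and $-$ if $n>-r$.

\begin{defn}\label{dsystem}
A {\em system of type $v$} is a vector bundle $V$ on $C$ of rank $\rho$ and degree $d$, together with an $l$-dimensional subspace $U\subset H^0(V\otimes W)$. It is {\em semistable} if for every subbundle $V'\subset V$, of rank $\rho'$ and degree $d'$, and every subspace $U'\subset U\cap H^0(V'\otimes W)$, of dimension $l'$, we have
\begin{equation}\label{estab}
\big(\,ad'+(r-a)l'-r\rho',\ \ \eps(ld'-dl')\,\big)\leq(0,0)
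\end{equation}
in the lexicographic order.
\end{defn}

For $a>0$, the first entry is the usual slope inequality for coherent systems with parameter $(r-a)/a$, and the second entry breaks ties. For $l=0$ the condition is semistability of $V$.

For an object $X$ of class $(r',n',x')$, set
$$ \Theta(X)=(rn'-nr',\ rx'-xr')\in\Z^2, $$
again ordered lexicographically. Non-zero torsion modules have $\Theta>0$. A module of class $v$ is semistable if and only if all its submodules have $\Theta\leq 0$.

The {\em test bundles} are $A$ and the $P_c$ if $\eps=+$, and $A$ and the $P_c(1)$ if $\eps=-$. They are permuted by $\tau$, and each test bundle $G$ satisfies
\begin{equation}\label{etest}
\Theta(G)>0>\Theta(G(-1)).
\end{equation}
Indeed, $\Theta(A)=(-n,r-x)$ and $\Theta(P_c)=(-r-n,-x)$, while the first entries for $A(-1)$, $P_c(-1)$, $P_c(1)$ are $-2r-n$, $-3r-n$, $r-n$. By theorem~\ref{tshen} and Serre duality, an object $X$ with $\RHom(G,X)=0$ for all test bundles is zero. Let
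$$ \cS=\{X\in D^b(A)\mid \Ext^i(G,X)=0\text{ for all }i\neq 1\text{ and all test bundles }G\}. $$
A {\em subobject} of $X\in\cS$ is a map $X'\lm X$ in $\cS$ whose cone is in $\cS$. Equivalently, the map is injective on $\Ext^1(G,-)$ for every test bundle.

\begin{lemma}\label{ltilt}
An object $X\in D^b(A)$ of class $v$ is a semistable module if and only if $X\in\cS$ and $\Theta(X')\leq 0$ for all subobjects $X'$ of $X$.
\end{lemma}
\textbf{Proof.}
Let $\cT$ consist of the modules all of whose non-zero quotients have $\Theta>0$, and $\cF$ of the modules all of whose submodules have $\Theta\leq 0$. Harder--Narasimhan filtrations show that $(\cT,\cF)$ is a torsion pair. The extensions of objects of $\cT$ by objects of $\cF[1]$ therefore form the heart $\cH$ of a bounded $t$-structure \cite{HRS}. We have $\Theta\geq 0$ on $\cH$, with equality only for objects $N[1]$ with $N\in\cF$ and $\Theta(N)=0$.

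Let $G$ be a test bundle. It has rank one, so (\ref{etest}) shows that $G\in\cT$ and that all non-zero submodules of $\tau G(-1)$ have $\Theta<0$. We draw two conclusions.

First, if $N\in\cF$ and $\Theta(N)=0$, then $N\in\cS$. For $\Hom(G,N)=0$, and $\Ext^2(G,N)=\Hom(N,\tau G(-1))^*$ vanishes because quotients of $N$ have $\Theta\geq 0$.

Second, both $G$ and $\tau G(-1)[1]$ lie in $\cH$. By Serre duality, $\Ext^i(G,-)$ vanishes on $\cH$ for $i\neq 0,1$. If $X^i$ denote the cohomology objects of $X$ with respect to $\cH$, we obtain exact sequences
$$ 0\lm\Ext^1(G,X^{i-1})\lm\Ext^i(G,X)\lm\Hom(G,X^i)\lm 0. $$
For $X\in\cS$ they show that $X^i=0$ for $i\neq 0,1$, and that $X^0$ and $X^1[-1]$ lie in $\cS$. In particular, $X^0$ is a subobject of $X$.

Suppose now that $X\in\cS$ has class $v$ and that its subobjects have $\Theta\leq 0$. Then $\Theta(X^0)=0$, and $\Theta(X^1)=0$ too since $\Theta(X)=0$. So $X^i=N^i[1]$ with $N^i\in\cF$ and $\Theta(N^i)=0$. Both $N^0$ and $N^0[1]$ lie in $\cS$, which forces $N^0=0$. Hence $X=N^1$ is a semistable module.

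Conversely, let $X$ be a semistable module of class $v$. Then $X\in\cF$, so $X\in\cS$. Let $X'$ be a subobject. The composite $(X')^0\lm X'\lm X$ is zero because $X\in\cH[-1]$. It is also injective on every $\Ext^1(G,-)$, so $(X')^0=0$. Therefore $X'\in\cH[-1]$ and $\Theta(X')\leq 0$.
\qed

\begin{thm}\label{tsystems}
The functor $\Psi_{\eps}$ induces an isomorphism from the stack of semistable $A$-modules of class $v$ to the stack of semistable systems of type $v$. Thus $\cM(v)$ is the coarse moduli scheme of these systems.
\end{thm}
\textbf{Proof.}
By (\ref{efibre}) and lemma~\ref{ltriples}, $\Psi_{\eps}$ identifies $\cS$ with the category of triples $(V,U,u)$ in which $V$ is a vector bundle, reversing arrows if $\eps=-$. A {\em subtriple} is a subbundle $V'$ and a subspace $U'$ with $u(U')\subset H^0(V'\otimes W)$. By (\ref{efibre}) again, the subtriples of $\Psi_{\eps}(X)$ correspond to the subobjects of $X$ if $\eps=+$, and to their cones if $\eps=-$.

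By (\ref{eclass}), a triple with invariants $\rho',d',l'$ corresponds to an object of class
$$ (d'-l',\ 2l'-d'-\rho',\ -l')\ \text{ if }\eps=+,\qquad (d'-l',\ \rho'-d',\ -l')\ \text{ if }\eps=-. $$
This class is $v$ exactly when $(\rho',d',l')=(\rho,d,l)$. Substituting $n=-r-\eps a$, we find in both cases that the value of $\eps\Theta$ on it is the left hand side of (\ref{estab}). So by lemma~\ref{ltilt}, semistable modules of class $v$ correspond to triples with invariants $\rho,d,l$ all of whose subtriples satisfy (\ref{estab}).

For such a triple $u$ is injective. Indeed, the subtriple $(0,\ker u)$ gives the pair $((r-a)l',-\eps dl')$. This is positive if $l'>0$, since either $a<r$, or $a=r$ and $\eps=-$. These triples are therefore exactly the semistable systems.

Finally, a perfect complex whose derived fibres are sheaves is a flat family of sheaves \cite[lemma~4.3]{Br}. Hence lemma~\ref{ltriples} gives the correspondence in families.
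\qed\vspace{2mm}

Recall that $\cM_C(\rho,d)$ is the moduli space of semistable bundles on $C$ of rank $\rho$ and degree $d$.

\begin{cor}\label{cminimal}
Let $(r,n,0)$ be normalised. Then
$$ \cM(r,n,0)\simeq\begin{cases}\cM_C(|r+n|,r)&\text{if }n\neq -r,\\ \Sym^rC&\text{if }n=-r.\end{cases} $$
The semistable modules are the $\Phi V$ if $n<-r$ and the $\Phi(V^*)[1]$ if $n>-r$, where $V$ is a semistable bundle. If $n=-r$ they are the $\Phi F$, where $F$ is a sheaf of length $r$.
\end{cor}
\textbf{Proof.}
Only the case $n=-r$ remains. A semistable module $M$ of class $(r,-r,0)$ lies in $\cK$ by proposition~\ref{pbound}. So $M=\Phi F$ with $F$ of rank zero and degree $r$. We have $\Ext^2(P_c,M)=0$ for all $c$, and $\Hom(P_c,M)=0$ unless $P_c$ is a Jordan--H\"older factor of $M$. By (\ref{efibre}), $F$ is a complex of bundles in degrees $-1,0$ with injective differential, that is, a sheaf of length $r$. Conversely, for such a sheaf $\Phi F$ is an iterated extension of modules $P_c$, so it is semistable. This works in families as before, and the moduli scheme of sheaves of length $r$ on $C$ is $\Sym^rC$.
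\qed\vspace{2mm}

Every $\cM_C(\rho,d)$ occurs here: choose $r\geq\rho$ congruent to $d$ modulo $\rho$, and take $n=\rho-r$.

\section{Possible Chern Classes}\label{schern}

We now show that the bound in proposition~\ref{pbound} is the only obstruction to existence. The first lemma reduces the problem to constructing $\mu$-semistable modules.

\begin{lemma}\label{ldense}
Let $v=(r,n,x)$ be normalised with $x\leq 0$ and $q(v)>0$. Then the $\mu$-stable modules are dense in $\fM(v)$.
\end{lemma}
\textbf{Proof.}
A member which is not $\mu$-stable is an extension $0\to M_1\to M\to M_2\to 0$ of $\mu$-semistable modules of the same slope. By proposition~\ref{pbound} there are finitely many possibilities for their classes $v_i=(r_i,n_i,x_i)$. As $\Ext^2(M_2,M_1)=0$, the stack of such extensions has dimension
$$ q(v_1)+q(v_2)-\langle v_2,v_1\rangle=q(v)+\langle v_1,v_2\rangle. $$
It maps representably to $\fM(v)$, so it suffices to show that
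$$ -\frac{\langle v_1,v_2\rangle}{r_1r_2}=\Big(1+\frac nr\Big)^2-\frac{x_1}{r_1}-\frac{x_2}{r_2} $$
is positive. If $n<0$ then $x_1,x_2\leq 0$, and the expression could only vanish for $v=(r,-r,0)$. If $n=0$ then $x_i/r_i\leq 1$, and if one $x_i$ is positive then the other is negative. So the expression is again positive.
\qed\vspace{2mm}

We construct bundles by elementary modifications along $R$. For use in section~\ref{sbirational} we control their cohomology at the same time, as is done for commutative surfaces in \cite{GH},\cite{CH}. For $t\geq 0$ put
$$ G_{2t}=A(-t),\qquad G_{2t+1}=P_c(-t), $$
so that $G_j$ has slope $-j/2$ and depends on $c$ when $j$ is odd. If $M$ is $\mu$-semistable of normalised class, then $\Ext^2(G_j,M)=0$ for all $j\geq 0$ and all $c$. We say that $M$ is {\em $j$-good} if $\Hom(G_j,M)$ or $\Ext^1(G_j,M)$ vanishes too. For odd $j$ we require this for some $c$, or equivalently for general $c$. This is an open condition on $M$.

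\begin{lemma}\label{lstart}
The module $A^r$ is $j$-good for all $j\geq 0$. For $-2r<n<0$ there is a $\mu$-semistable vector bundle of class $(r,n,0)$ which is $j$-good for all $j\geq 0$.
\end{lemma}
\textbf{Proof.}
Let $M$ be $A^r$, or one of the modules in corollary~\ref{cminimal} with $n<0$. In the second case the double dual of $M$ on $Y$ is a $\mu$-semistable $A$-module, so it has $\chi\leq 0=\chi(M)$. Thus $M$ is a vector bundle. Clearly $M$ is $0$-good. It is $1$-good because $\Phi^!M$ is a shifted vector bundle or a torsion sheaf.

Suppose that $H^1(M(1))=0$. Since $H^2(M)=0$, Castelnuovo--Mumford regularity on $\PP^2$ gives $H^1(M(t))=0$ for all $t\geq 1$. By lemma~\ref{leuler}, $\Ext^1(P_{c'}(-t),M)$ then embeds in $\Ext^2(P_c(1-t),M)=0$. So $M$ is $j$-good for all $j\geq 2$.

It remains to arrange that $H^1(M(1))=0$. We know this for $A^r$, and for $-r\leq n<0$ it follows from (\ref{eW}). If $n<-r$, we need a semistable bundle $V$ of rank $a=-r-n<r$ and degree $r$ with $H^1(V\otimes W)=0$. By \cite[theorem~5.3]{CK} there is an $A$-line bundle $B$ with $c_1=L$, $c_2=1$, that is, of class $(1,0,0)$. By corollary~\ref{cminimal}, $B=\Phi(\xi^*)[1]$ for a line bundle $\xi$ of degree one. A non-zero map $B\lm A$ would be an isomorphism, so $H^0(\xi\otimes W)=\Hom(B,A)=0$. Riemann--Roch gives $H^1(\xi\otimes W)=0$. The desired vanishing thus holds for $\xi^{\oplus(a-1)}\oplus\xi((r-a)c)$. The stack of bundles of given rank and degree on $C$ is irreducible, so it also holds for a general semistable $V$.
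\qed

\begin{lemma}\label{lstep}
Let $v=(r,n,x)$ be normalised and $j\geq 0$. If $\fM(v)$ contains a $j$-good vector bundle, then so does $\fM(v')$ for $v'=(r,n,x-1)$.
\end{lemma}
\textbf{Proof.}
Let $M$ be the given bundle and $G=G_j$, with $c$ general. For $y\in R$, the order acts on $M\otimes k(y)$ through $k\times k$, so this fibre is a direct sum of modules $S$ of class $(0,0,1)$. The kernel $M'$ of any surjection $M\lm S$ belongs to $\fM(v')$. If $\Hom(G,M)=0$, then $M'$ is $j$-good.

Otherwise $\Ext^1(G,M)=\Ext^1(\tau G,M)=0$. Take a non-zero map $G\lm M$, divide it by the highest possible power of the equation of $R$, and multiply by the same power of a general section of $\oy(R)$. The result is an $\oy$-linear map which does not vanish identically on $R$. Using (\ref{esplit}), and replacing $G$ by $\tau G$ if necessary, we get an $A$-linear map $G\lm M$ which is non-zero at some $y\in R$. Choose $M\lm S$ so that the composite is non-zero. As $\dim\Hom(G,S)=\langle v(G),v(S)\rangle=1$, the map $\Hom(G,M)\lm\Hom(G,S)$ is onto. Hence $\Ext^1(G,M')=0$, and again $M'$ is $j$-good.

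The length of $N^{**}/N$ is upper semicontinuous in flat families of torsion-free sheaves $N$ on $Y$. So the $j$-good modules for which it is at most one form a non-empty open substack of $\fM(v')$, of dimension $q(v')=q(v)+2r$. Those members which are not vector bundles are kernels of surjections $N^{**}\lm S$ with $N^{**}\in\fM(v)$. Here $S$ moves in a curve and $\dim\Hom(N^{**},S)=r$. These members therefore form a locus of dimension at most $q(v)+1+(r-1)<q(v')$.
\qed\vspace{2mm}

Descending induction on $x$ now gives the following.

\begin{prop}\label{pgood}
Let $v=(r,n,x)$ be normalised with $x\leq 0$. For each $j\geq 0$, the stack $\fM(v)$ contains a $j$-good vector bundle.
\end{prop}

\begin{thm}\label{tchern}
Let $r>0$ and $-2r<n\leq 0$. There is a semistable module other than $A^r$ of rank $r$ with Chern classes $c_1=rL+nH$ and $c_2$ if and only if
$$ c_2\geq n(n+1)-r(r-2). $$
In this case there is even a $\mu$-stable vector bundle with these invariants, unless equality holds and $n=-r<-1$, when there is no stable module.
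\end{thm}
\textbf{Proof.}
By (\ref{eRR}) the inequality says that $x\leq 0$, which is necessary by proposition~\ref{pbound}. If it holds and $q(v)>0$, then proposition~\ref{pgood} and lemma~\ref{ldense} provide a $\mu$-stable vector bundle. The class $(r,-r,0)$ is covered by corollary~\ref{cminimal}.
\qed

\section{Irreducibility of the Moduli Spaces}

For the rest of the paper, $v=(r,n,x)$ is normalised with $x\leq 0$ and $q(v)>0$, and $h=\gcd(r,n,x)$. We adapt Mukai's connectedness argument \cite{Muk}, as extended to non-primitive classes by Kaledin, Lehn and Sorger \cite{KLS}. The degeneracy locus below is the one used for $\PP^2$ by Ellingsrud and Str\o mme \cite{ES}.

\begin{lemma}\label{lmukai}
If a connected component $\cM_0$ of $\cM(v)$ consists of stable modules, then $\cM_0=\cM(v)$.
\end{lemma}
\textbf{Proof.}
The variety $\cM_0$ is smooth and projective of dimension $s=q(v)+1$. Let $T\lm\cM_0$ be the $\PP^{N-1}$-bundle associated with the principal $PGL_N$-bundle $Q$. Then $T$ is smooth and projective. The tautological family on $Q\times\PP^{N-1}$, twisted by $\calo(\pm1)$ so that scalars act trivially, descends to a family $(M_t)_{t\in T}$.

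Let $M$ be any semistable module of class $v$. By (\ref{evanish}), there is a map $\delta:K^0\lm K^1$ of vector bundles on $T$ whose fibre at $t$ computes $\RHom(M,M_t)$, and $\rk K^1-\rk K^0=s-1$. The class $[K^1]-[K^0]\in K_0(T)$ is the image of $[M]$ under a homomorphism $K_0(A)\lm K_0(T)$. The images of $[P_c]$ and $[P_{c'}]$ have algebraically equivalent Chern characters. By proposition~\ref{peuler}, the numerical class of
$$ \gamma=c_s(K^1-K^0) $$
is thus independent of $M$.

As $M_t$ is stable, $\ker\delta_t=\Hom(M,M_t)$ is non-zero only when $M\simeq M_t$. If $M$ lies in $\cM_0$, then $\delta$ drops rank exactly on one fibre of $T\lm\cM_0$, which has the expected codimension $s$. By the Thom--Porteous formula \cite[theorem~14.4]{Ful}, $\gamma$ is a positive multiple of this fibre, so it is not numerically trivial. If $M$ lies outside $\cM_0$, then $\delta$ is injective on all fibres. Its cokernel is a bundle of rank $s-1$, so $\gamma=0$. Hence the second case cannot occur.
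\qed

\begin{thm}\label{tirred}
The scheme $\cM(v)$ and the stack $\fM(v)$ are irreducible.
\end{thm}
\textbf{Proof.}
Write $v=hv_0$. We show by induction on $h$ that $\cM(v)$ is connected. By theorem~\ref{tchern} there is a semistable module $M_0$ of class $v_0$. The Jordan--H\"older factors of a semistable module of class $v$ have classes proportional to $v$. So the strictly semistable locus is the union of the images of the direct sum maps
$$ \cM(iv_0)\times\cM((h-i)v_0)\lm\cM(v),\qquad 0<i<h. $$
Each image is connected by induction, and contains $M_0^{h}$. Thus at most one connected component has strictly semistable points, and lemma~\ref{lmukai} shows that $\cM(v)$ is connected.

A good quotient separates disjoint closed invariant sets, so $Q$ is connected too. Being smooth, it is irreducible. This proves the claim for $\cM(v)$, and lemma~\ref{ldense} gives it for $\fM(v)$.
\qed

\section{Birational Type of the Moduli Spaces}\label{sbirational}

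When $l$ is large, the bundles $V$ in theorem~\ref{tsystems} are special in the sense of Brill--Noether theory, so that theorem does not display the birational type of $\cM(v)$. We first twist the module to the point where its Euler characteristics change sign, as in Gaeta's resolution of general points in the plane. This will exhibit a dense part of $\fM(v)$ as an open substack of a Grassmann bundle.

Let $\Coh_{\rho,e}$ be the stack of coherent sheaves on $C$ of rank $\rho$ and degree $e$. It is smooth and irreducible, and for $\rho>0$ the substack $\Bun_{\rho,e}$ of bundles is dense (see \cite{Ho2}). A vector bundle on such a stack has {\em weight} $w$ if each scalar automorphism $\lambda$ acts on it by $\lambda^w$. We write $\Gr_b$ for the Grassmann bundle of $b$-dimensional subspaces. Over the open substack of sheaves $\cE$ with $\Hom(\cE,W)=0$, the spaces
$$ \Ext^1(\cE,W)^*=H^0(\cE\otimes W\otimes\w_C) $$
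form a vector bundle $\cV_{\rho,e}$ of weight one and rank $2(\rho+e)$.

\begin{prop}\label{pgaeta}
The stack $\fM(v)$ is birational to $\Gr_b(\cV_{\rho,e})$ for some $\rho,e,b$ with $\gcd(\rho,e,b)=h$. If $\rho=0$, then $0<b<e$.
\end{prop}
\textbf{Proof.}
The number $\langle v(G_j),v\rangle$ equals $x\leq 0$ for $j=0$ and is positive for large even $j$. Choose $j\geq 1$ with
$$ \langle v(G_{j-1}),v\rangle\leq 0<\langle v(G_j),v\rangle. $$
By proposition~\ref{pgood}, lemma~\ref{ldense} and theorem~\ref{tirred}, a general $M\in\fM(v)$ is $\mu$-stable, $(j-1)$-good and $j$-good. So for general $c$, the complex $\RHom(G_{j-1},M)$ is concentrated in degree one and $\RHom(G_j,M)$ in degree zero. For every $c$, both are concentrated in degrees zero and one. Put $t=\lfloor j/2\rfloor$ and $N=M(t)$, and let
$$ (F,U,u)=\begin{cases}\Psi_+(N)&\text{if $j$ is odd,}\\ \Psi_-(N[-1])&\text{if $j$ is even.}\end{cases} $$
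In both cases (\ref{efibre}) shows that the fibres of $F$ lie in degrees $-1,0$, and in degree $-1$ at a general point. Hence $F=\cE^{\vee}[1]$ for a coherent sheaf $\cE$, of rank $\rho$ and degree $e$ say, and $u$ is a map $U\lm\Ext^1(\cE,W)$. If $j$ is odd then $\rho=\langle v(G_j),v\rangle>0$.

We check that the triple is regular, which means that $\Hom(\cE,W)=0$. If $j$ is odd, then $\Phi F$ is a module by (\ref{eplus}), and regularity follows from (\ref{eW}). If $j$ is even, (\ref{eminus}) gives a triangle $\Phi\cE\lm U^*\otimes A\lm N$. Hence $\Hom(\cE,W)=\Hom(\Phi\cE[1],A)$ embeds in $\Hom(N,A)$. This is zero, as $t\geq 1$ and so $\mu(N)>0$.

The map $u$ is injective. Otherwise the triple would have a direct summand $(0,k,0)$, and $N$ would have a direct summand $A(-1)[1]$ or $A$. This is impossible for a stable module with $q>0$.

The conditions used on $M$ are open. So is the condition on a triple that the corresponding $M$ be a $\mu$-stable module satisfying them. Lemma~\ref{ltriples} therefore identifies a non-empty open substack of $\fM(v)$ with an open substack of the stack of pairs $(\cE,\,U\subset\Ext^1(\cE,W))$. Put $f=\dim U$. Passing to the annihilator of $U$, the latter stack is $\Gr_b(\cV_{\rho,e})$ with $b=2(\rho+e)-f$.

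The classes of $\Phi(\calo_C)$ and $P_c$, together with that of either $A(-1)$ or $A$, form a basis of $\Z^3$. Up to sign, $\rho,e,f$ are the coordinates of $v(N)$ in one of these bases. Twisting is an automorphism of $\Z^3$, so $h=\gcd(\rho,e,f)=\gcd(\rho,e,b)$.

If $\rho=0$, then $j$ is even and $v(N)=(f-e,e,f)$. Thus $r=f-e$ and $q(v)=f(2e-f)$. Both are positive, so $b=2e-f$ satisfies $0<b<e$.
\qed\vspace{2mm}

For irreducible stacks, write $\mathfrak X\succeq\mathfrak Y$ if $\mathfrak X$ is birational to the product of $\mathfrak Y$ with an affine space. The theorem of King and Schofield \cite{KS}, in the form given in \cite{Ho2}, states that
\begin{equation}\label{eKS}
\Bun_{\rho,e}\succeq\Bun_{g,0},\qquad g=\gcd(\rho,e).
\end{equation}
Composing with dualisation on $\Bun_{g,0}$ if necessary, we may assume that this equivalence preserves weights.

On an integral stack whose general point has only scalar automorphisms, a bundle of weight zero descends generically to the coarse space, so it is generically trivial. Applying this to bundles of homomorphisms shows that bundles of the same rank and weight are generically isomorphic.

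Part (1) of the next lemma is a special case of a theorem of Hoffmann \cite{Ho1}. We recall how it follows from (\ref{eKS}).

\begin{lemma}\label{lgrass}
\begin{enumerate}
\item Let $\rho>0$. Let $\cV$ be a bundle of weight one on a dense open substack of $\Bun_{\rho,e}$, of rank divisible by $\gcd(\rho,e)$, and let $0\leq b\leq\rk\cV$. Then $\Gr_b(\cV)\succeq\Bun_{\gcd(\rho,e,b),0}$.
\item If $0<b<e$, then $\Gr_b(\cV_{0,e})\succeq\Bun_{\gcd(e,b),0}$.
\end{enumerate}
\end{lemma}
\textbf{Proof.}
Let $\cV_1,\cV_2$ have weight one and let $b\leq\rk\cV_1$. A general $b$-plane in $\cV_1\oplus\cV_2$ is the graph of a map from a $b$-plane in $\cV_1$ to $\cV_2$. These maps form a bundle of weight zero on $\Gr_b(\cV_1)$. If the general point of $\Gr_b(\cV_1)$ has only scalar automorphisms, we deduce that
\begin{equation}\label{egraph}
\Gr_b(\cV_1\oplus\cV_2)\succeq\Gr_b(\cV_1).
\end{equation}
Over $\Bun_{\rho,e}$ we get dually $\Gr_b(\cV_1\oplus\cV_2)\succeq\Gr_{b-\rk\cV_2}(\cV_1)$ for $b\geq\rk\cV_2$.

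We prove (1). Let $g=\gcd(\rho,e)$, fix $c\in C$, and let $\cV_c$ be the bundle on $\Bun_{g,0}$ whose fibre at $V$ is $V_c$. Under (\ref{eKS}), $\cV$ is generically a direct sum of copies of $\cV_c$. Removing summands one at a time gives $\Gr_b(\cV)\succeq\Gr_{b'}(\cV_c)$, where $0\leq b'\leq g$ and $b'\equiv b$ modulo $g$. If $g$ divides $b$, then $\Gr_{b'}(\cV_c)=\Bun_{g,0}$ and we are done. In general, send a pair $(V,\,U\subset V_c)$ to the kernel of $V\lm V_c/U$. This Hecke transformation identifies $\Gr_{b'}(\cV_c)$ with the bundle of $(g-b')$-planes in a bundle of rank $g$ and weight one on $\Bun_{g,b'-g}$. Since $\gcd(g,b'-g)=\gcd(\rho,e,b)$ divides $g-b'$, we are in the case already treated.

We prove (2). Let $\cV_0$ be the bundle on $\Coh_{0,e}$ with fibres $H^0(\cE)$. Trivialising $W\otimes\w_C$ on an open subset of $C$ shows that $\cV_{0,e}$ is generically $\cV_0\oplus\cV_0$. A general $\cE$ is a sum of $e$ distinct skyscrapers, and its automorphism group is the diagonal torus acting on $H^0(\cE)$. As $0<b<e$, only the scalars fix a general $b$-plane. So (\ref{egraph}) reduces us to $\Gr_b(\cV_0)$. The duality $\cE\mapsto\mathcal{E}xt^1(\cE,\w_C)$ identifies this with $\Gr_{e-b}(\cV_0)$, so we may assume that $2b\leq e$.

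If $U\subset H^0(\cE)$ has dimension $b$ and generates $\cE$, then the exact sequence
$$ 0\lm V^*\lm U\otimes\calo_C\lm\cE\lm 0 $$
defines a bundle $V\in\Bun_{b,e}$ with an injection $U^*\otimes\calo_C\lm V$. Conversely, such an injection with $H^1(V)=0$ recovers $\cE$ and the subspace $U$, because then $H^0(V^*)=0$. Injections of this kind exist. As $e\geq 2b$ and $C$ has genus two, we can take $V$ to be a sum of $b$ non-special line bundles of degree at least two, each with a chosen non-zero section. Hence $\Gr_b(\cV_0)$ is birational to the bundle of $b$-planes in $H^0(V)$, over the locus $H^1(V)=0$ in $\Bun_{b,e}$. Since $h^0(V)=e-b$, part (1) applies.
\qed\vspace{2mm}

We can now describe all the moduli spaces.

\begin{thm}\label{tmain}
Let $\cM$ be the moduli scheme of semistable $A$-modules of rank $r>0$ with Chern classes $c_1=rL+nH$ and $c_2$, where $-2r<n\leq 0$. Put
$$ l=c_2-n(n+1)+r(r-2),\qquad h=\gcd(r,n,l),\qquad q=(r+n)^2+2rl. $$
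\begin{enumerate}
\item If $l<0$ then $\cM$ is empty, unless $(n,l)=(0,-r)$, when it is the point $A^r$.
\item If $l=0$ then $\cM\simeq\Sym^rC$ for $n=-r$, and $\cM\simeq\cM_C(|r+n|,r)$ otherwise.
\item If $l\geq 0$ and $(n,l)\neq(-r,0)$, then $\cM$ is the moduli scheme of semistable systems of type $(r,n,-l)$ on $C$. It is a normal irreducible projective variety of dimension $q+1$, smooth if $h=1$, and its general point is a $\mu$-stable vector bundle. It is birational to
$$ \cM_C(h,0)\times\PP^{\,q-h^2}. $$
\end{enumerate}
\end{thm}
\textbf{Proof.}
The class is $v=(r,n,-l)$, and $q=q(v)$. Parts (1) and (2) are proposition~\ref{pbound} and corollary~\ref{cminimal}. In (3), all but the last assertion follow from theorems~\ref{tsystems}, \ref{tchern} and \ref{tirred}, on noting that semistable modules are stable when $h=1$. Proposition~\ref{pgaeta} and lemma~\ref{lgrass} give $\fM(v)\succeq\Bun_{h,0}$. These stacks have dimensions $q$ and $h^2$. Their stable loci are $\mathbb{G}_m$-gerbes over dense open subsets of $\cM$ and $\cM_C(h,0)$, so the last assertion follows on passing to coarse spaces.
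\qed

\begin{cor}
In case (3) of the theorem, a universal family exists over some non-empty open subset of $\cM$ if and only if $h=1$. If $h\leq 2$, and in particular if $r\leq 2$, then $\cM$ is birational to $\Pic^0C\times\PP^{q-1}$.
\end{cor}
\textbf{Proof.}
Since $\fM(v)\succeq\Bun_{h,0}$, such a family exists exactly when there is one over a non-empty open subset of $\cM_C(h,0)$. By Ramanan's theorem \cite{Ram}, this happens if and only if $h=1$. For the second statement, $\cM_C(1,0)=\Pic^0C$, and in genus two $\cM_C(2,0)$ is the projectivisation of a rank four vector bundle on $\Pic^0C$ by \cite{NR}.
\qed\vspace{2mm}

For $h\geq 3$ we do not determine the birational type of $\cM_C(h,0)$ any further. That is a question about curves alone, and it cannot be avoided here, since $\cM(h,0,0)\simeq\cM_C(h,0)$ by corollary~\ref{cminimal}.

\end{document}
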